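\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Ground States of an Urban Cross: The Optimal Order of Three Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We optimize a three-phase crossroads with constant arrival rates over all
signal plans, prescribing neither a period nor an order of the phases. The
streams have a common passing rate, and each switch of the lights wastes a
fixed time. At every load $Y<1$ the least mean queue is $Y/[\gamma(1-Y)]$,
up to an additive error with an explicit bound independent of $Y$. The
number $\gamma$ is given by a one-dimensional ground-state problem, whose
ground states we classify completely. They are generated by three
substitutions, directed by the algorithm that defines the Rauzy gasket.
When two streams are equal, $\gamma$ is found in closed form, and the
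saving over the best cyclic plan can approach one third. For uncountably
many demands no periodic order is optimal, even with equal lost times.
\end{abstract}

\maketitle

The timing of an isolated traffic light is among the oldest problems of
traffic science, and most of its solutions take the order of the phases as
given. This is true of the classical settings of Webster and Allsop
\cite{webster} and of the recent heavy-traffic allocations of Boon
{\it et al.} \cite{boon}. It is also true of the solvable model of
Fouladvand, Nematollahi and Zolfaghari \cite{fnz}, our starting point, in
which three streams receive one green each in a cycle of fixed length.
With two streams there is no order to choose, and the optimum is well
understood \cite{two}. With three or more, the choice is known as the
{\it polling table} problem. Liu, Nain and Towsley treated the symmetric
case \cite{lnt}. For unequal streams there are approximate square-root
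rules for the visit frequencies \cite{blw}, and a fluid lower bound with
accompanying heuristics \cite{lan}. Hu, Dong and Perry optimized the
control for a prescribed table \cite{hdp}. Periodic plans are known to be
nearly optimal for a maximum-queue cost \cite{matveev}, and a
three-machine problem with visits of fixed length has been partly solved
\cite{agh}. Another line of work follows three queues under a given
threshold rule. The motion is periodic for almost all thresholds and
aperiodic for exceptional ones \cite{csr,mmpv,fp}, but no cost is
minimized there. As far as we know, neither the best order nor the least
delay has been found for three unequal streams, even to leading order near
capacity.

In this paper we find both, in four results labelled (A)--(D). Result (A)
reduces the optimization over all plans to a ground-state problem, and (B)
classifies the ground states. Result (C) is a closed formula for two equal
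streams. Result (D) shows that the classification is sharp and that
periodic orders do not suffice.

Our crossroads is that of Ref.~\cite{fnz}. Three streams $i=1,2,3$ (S-N,
N-S and W-E) arrive at constant rates $\alpha_i>0$, and at most one has
green at a time. A green stream passes at the rate $\beta$ while it has a
queue $N_i>0$, and at its arrival rate afterwards. We put
$Y=\sum_i\alpha_i/\beta<1$, $\epsilon=1-Y$ and
$p_i=\alpha_i/\sum_j\alpha_j$. Queues are measured in units of time,
$x_i=N_i/\beta$, and their sum is $Q$. A switch, in either direction,
between the two streams other than $m$ is said to be of type $m$. It keeps
all lights red for a {\it lost time} $\tau_m>0$. A {\it plan} is any
sequence of phases $w_1,w_2,\ldots\in\{1,2,3\}$ with $w_{k+1}\neq w_k$,
together with arbitrary green times. A green may end before its queue has
gone, or continue after it has gone. As the model is deterministic,
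real-time controllers are included. We denote by $\ell_k$ the lost time
after phase $k$. The cost of a plan is
\be
\bar Q=\limsup_{t\to\infty}\frac1t\int_0^tQ(t')\,dt' .
\ee
Thus $\beta\bar Q$ is the total waiting time per unit time. Unlike
Ref.~\cite{fnz}, we also count the waiting in a queue that is
discharging. How small can $\bar Q$ be made, and by which order?

To answer this we introduce an {\it ideal crossroads}, in which $Y=1$,
$Q=1$, switches are instantaneous and each green ends when its queue
vanishes. A phase $j$ then lasts $x_j/(1-p_j)$ and has the effect
\be
x_j\to0,\qquad x_i\to x_i+\frac{p_ix_j}{1-p_j}\quad(i\neq j).
\label{ideal}
\ee
After a phase $i$ the state is described by one number,
$s=x_{i+1}\in[0,1]$, indices being read modulo 3. We give the switch
$i\to j$ the sign $+$ if $j=i+1$ and the sign $-$ otherwise. The new value
of $s$ is
\be
1-\frac{p_i\,s}{1-p_j}\quad(+),\qquad
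\frac{p_i(1-s)}{1-p_j}\quad(-).
\label{maps}
\ee
Both maps are decreasing contractions. For given $j$, their ranges are the
parts of $[0,1]$ above and below $p_{j+1}/(1-p_j)$, respectively.

A {\it word} is a finite sequence of phases with no equal neighbours, and
an {\it order} is a doubly infinite one. By contraction, an order
determines all states and durations, and does so continuously. An
{\it ensemble} is a shift-invariant probability measure on orders. It has
a mean phase duration $g$ and a vector $f=(f_1,f_2,f_3)$ of frequencies of
the three types of switch. We define
\be
\gamma=\max\ \frac{g}{\tau\cdot f},
\label{gamma}
\ee
the maximum being over the compact convex set of ensembles. The maximizers
are the {\it ground states}, and the orders in their supports are called
{\it optimal}. Mixtures of ground states are ground states, and so are
almost all their ergodic components.

Our main tool is a reciprocity between a word and its reverse. In any
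plan, let $\beta G_k$ be the number of cars passing in phase $k$. At the
end of this green, let $Q_k$ be the total queue and $p_{w_k}R_k\geq0$ the
queue left in stream $w_k$. Put $\xi_i=x_i(0)/p_i-Q(0)$. Eliminating the
time between the balance of cars in stream $w_k$ and the total balance, we
get
\be
\sum_{l\leq k}M_{kl}G_l=Q_k-R_k+\xi_{w_k},
\label{balance}
\ee
where $M_{kl}=\delta_{w_kw_l}/p_{w_k}-1$ is symmetric. Now run the ideal
crossroads from the state $x=p$ through the reversed word
$w_n\ldots w_1$. Call the durations $\omega_n,\ldots,\omega_1\geq0$ and
the final state $\bar x$. For this run Eq.~(\ref{balance}) reads
$\sum_{k\geq l}M_{kl}\omega_k=1$, and the time given to stream $i$ is
$p_i\sum_k\omega_k+p_i-\bar x_i$. We multiply Eq.~(\ref{balance}) by
$\omega_k$, sum, and use $\sum_ip_i\xi_i=0$. This gives
\be
\sum_{k=1}^nG_k=\sum_{k=1}^n\omega_k(Q_k-R_k)-\sum_i\xi_i\bar x_i .
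\label{recip}
\ee
Let $D(x,v)$ be the ideal duration of a word $v$ started from $x$, and let
$\bar v$ be the reverse of $v$. For the ideal crossroads itself,
Eq.~(\ref{recip}) becomes
\be
D(x,v)=D(p,\bar v)+1-\sum_i\frac{x_i\bar x_i}{p_i}.
\label{dual}
\ee
Hence a change of $x$ changes $D(x,v)$ by at most $1/p_{\min}$. Also
$D(p,v)=D(p,\bar v)$, so the reverse of a ground state is a ground state.

Let $\Lambda(v)$ be the sum of the $\tau_m$ over the switches inside $v$.
After appending at most one letter, $v$ can be repeated periodically.
Applying Eq.~(\ref{gamma}) to that order, we find for all $x$ and $v$
\be
D(x,v)-\gamma\Lambda(v)\leq C\equiv\frac1{p_{\min}}+2\gamma\tau_{\max}.
\label{C}
\ee
We next use a standard device of ergodic optimization \cite{bousch}. For
the state $s$ after a phase $i$, let $V_i(s)$ be the supremum of the left
side of Eq.~(\ref{C}) over words beginning with $i$. Then
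$0\leq V_i\leq C$, and $V_i$ is Lipschitz by Eq.~(\ref{dual}). If phase
$k+1$ lasts $d_{k+1}$ and carries $s_k$ to $s_{k+1}$, the definition gives
\be
V_{w_k}(s_k)\geq d_{k+1}-\gamma\ell_k+V_{w_{k+1}}(s_{k+1}).
\label{V}
\ee
In a ground state the two sides have the same mean. By continuity,
Eq.~(\ref{V}) is therefore an equality at every step of every optimal
order.

We can now bound the cost of a real plan. The unused time $L(t)$, which is
$t$ minus the number of passed cars divided by $\beta$, is nondecreasing
and obeys $dQ=dL-\epsilon\,dt$. Multiplying by $Q$ yields a fluid form of
the pseudo-conservation law \cite{bg},
\be
\epsilon\int_0^tQ\,dt'=\int_0^tQ\,dL-\frac{Q(t)^2-Q(0)^2}2 .
\label{pseudo}
\ee
Put $c_k=\omega_k-\gamma\ell_k$ and write
\be
\sum_{k=1}^nc_kQ_k=\int_0^\infty dy\sum_{k:\,Q_k>y}c_k .
\label{layer}
\ee
The set $\{k:Q_k>y\}$ splits into maximal intervals. Their number,
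integrated over $y$, is $Q_1+\sum_{k\geq2}\max(0,Q_k-Q_{k-1})$, which is
at most $Q(0)+L$. By Eq.~(\ref{C}) each interval contributes at most $C$.
So the sum (\ref{layer}) is at most $C[Q(0)+L]$.

If $\bar Q$ is finite, there are arbitrarily large $t$ with
$Q(t)\leq\bar Q+1$. Since $Q$ grows during lost times, we may take $t$ in
a green, and we cut the plan there. Then $\sum G_k=Yt+O(1)$ and
$L=\epsilon t+O(1)$, while $\sum\ell_kQ_k\leq\int Q\,dL+O(1)$. Equations
(\ref{recip}), (\ref{pseudo}) and (\ref{layer}) give
\be
Yt\leq\gamma\epsilon\int_0^tQ\,dt'+C\epsilon t+O(1).
\label{lower}
\ee

Conversely, let a plan follow an optimal order and end each green when its
queue vanishes, so that $R_k=0$. The reversed order is optimal too.
Equality in Eq.~(\ref{V}), with the allowance $1/p_{\min}\leq C$ for the
starting state, shows that the $c_k$ sum to at least $-2C$ over any
interval. Moreover $L$ now grows only in the lost times, so that
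$\int Q\,dL\leq\sum\ell_kQ_k+\tau_{\max}L/2$. At the end of each green we
therefore have
\[
\epsilon\int_0^tQ\,dt'\leq\frac{Yt+2CL}{\gamma}
+\frac{\tau_{\max}L-Q(t)^2}2+O(1).
\]
Here $L=\epsilon t+Q(t)-Q(0)$, and the terms linear in $Q(t)$ are absorbed
by $-Q(t)^2/2$. The same inequality gives $Q(t)=O(\sqrt t)$. The next
phase thus lasts $O(\sqrt t)$, and intermediate times do not affect
$\bar Q$. Together with Eq.~(\ref{lower}) this proves:

{\bf (A)} {\it For every $Y<1$ and every initial state, the infimum of the
cost over all plans satisfies}
\be
-\frac C\gamma\leq\inf\bar Q-\frac{Y}{\gamma(1-Y)}
\leq\frac{2C}\gamma+\frac{\tau_{\max}}2 .
\label{A}
\ee
{\it The upper bound is met by clearing the queues in any optimal order.}

The argument also applies to a prescribed periodic order $w$ containing
all three streams, with $\gamma$ replaced by its own ratio
$\gamma_w=g/(\tau\cdot f)$ and $C$ by a constant depending on $w$. Its
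best timing costs $Y/(\gamma_w\epsilon)+O(1)$. A periodic order that is
not optimal therefore has an excess cost that diverges like $1/\epsilon$.

We now turn to the ground states. The idea is that two of them cannot
cross, as in Aubry's theory of the Frenkel--Kontorova chain \cite{aubry}.
Take an optimal order with $w_0=i$. Its past determines the state $s$
after this phase, and its reversed future determines in the same way a
state $\bar s$. We apply Eq.~(\ref{V}) along $w_0\ldots w_n$ from another
starting value $s'$, subtract the equalities valid for $s$, and let
$n\to\infty$. By contraction and Eq.~(\ref{dual}),
\[
V_i(s')-V_i(s)\geq(s-s')
\left[\frac{\bar s}{p_{i+1}}-\frac{1-\bar s}{p_{i+2}}\right].
\]
If $s'$ belongs to a second optimal order, we add the same inequality with
the roles exchanged and obtain
\be
(s-s')(\bar s-\bar s')\leq0 .
\label{twist}
\ee
Along an optimal order $s$ is never 0 or 1. Indeed, by Eq.~(\ref{ideal}) a
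state with $x_m=1$ can be reached only if no earlier phase is $m$ and all
earlier durations vanish. Equality in Eq.~(\ref{V}) would then make $V$
unbounded. The same holds for $\bar s$.

A word $v$ with $n\geq0$ switches has four extensions $avb$ by one letter
on each side. We call an extension {\it crossed} if the signs of its first
and last switch have the product $(-1)^{n+1}$. There are two crossed
extensions, and they differ at both ends. For $v=1$ they are $212$ and
$313$. Suppose that both occur in optimal orders, the unprimed one
entering $v$ with the sign $+$. By Eq.~(\ref{maps}), $s>s'$ at the first
letter of $v$, so $s-s'$ has the sign $(-1)^n$ at the last letter. Read
backwards, the unprimed order arrives at that letter with the sign
$(-1)^n$, so $\bar s-\bar s'$ has this sign too. This contradicts
Eq.~(\ref{twist}), and we arrive at an {\it exclusion rule}: the two
crossed extensions of a word never both occur. The rule is invariant under
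reversal and relabelling. Conditions of this kind are known to
characterize the codings of interval exchanges \cite{fz}.

The rule leaves very little freedom. Let $[v]$ be the frequency of $v$ in
a reversal-symmetric ensemble that obeys it. We have $[ij]=f_m/2$ for
$\{i,j,m\}=\{1,2,3\}$, and $[i]=(1-f_i)/2$. The four numbers $[avb]$ form
a $2\times2$ table with margins $[av]$ and $[vb]$, and one of its crossed
entries vanishes. This forces
\be
[avb]=\begin{cases}
\max(0,[av]+[vb]-[v])&\text{if crossed},\\
\min([av],[vb])&\text{otherwise}.
\end{cases}
\label{rec}
\ee
Conversely, Eq.~(\ref{rec}) always gives a nonnegative table with these
margins. So for each $f$ there is exactly one symmetric ensemble $\mu_f$
obeying the rule, and it depends on neither $p$ nor $\tau$.

To describe $\mu_f$, we call a maximal block without the letter $m$ an
{\it $m$-run}. In such a block the other two streams alternate. Let $S_m$
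be the substitution that lengthens every $m$-run by two letters, keeping
its first letter. For periodic orders, for instance, $S_3(123)=12123$ and
$S_3S_2(123)=121312123$. The substitutions act on ensembles after
normalizing the frequencies per letter. We label the streams so that
$f_3\geq f_2\geq f_1$ and put $A=f_3-f_1-f_2$. Equation (\ref{rec}) gives
\begin{gather}
[313]=[323]=[232]=0,\nonumber\\
[3123]=\tfrac12\max(0,-A),\quad[2121]=\tfrac12\max(0,A).
\label{short}
\end{gather}
Two situations must be distinguished.

Let first $A<0$. By Eq.~(\ref{short}), $3123$ must continue as $312312$,
which has five switches of equal sign. But the rule forbids a finite
maximal stretch of $K\geq5$ equal signs. To see this, let $n\geq0$ be the
even one of the numbers $K-3$ and $K-6$. The first $n$ and the last $n$
switches of the stretch form the same word, and they display its two
crossed extensions. The stretch is therefore infinite, and by recurrence
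the whole order is almost surely cyclic. The same holds for $3213$, by
reversal. Runs of one letter, or of more than three, are excluded by
Eq.~(\ref{short}). So $\mu_f$ gives positive weight to the cyclic orders
$123$ and $321$, and the remaining weight to orders in which every 3-run
has exactly three letters.

Let next $A\geq0$. All 3-runs have at least three letters, so
$\mu_f=S_3\nu$ for a symmetric ensemble $\nu$ with frequencies
$f'\propto(f_1,f_2,A)$. We claim that $\nu$ obeys the rule, so that
$\nu=\mu_{f'}$. Up to the exchange of the labels 1 and 2, $S_3$ replaces
each switch 1--3 by the path 1--2--3, and each switch 2--3 by 2--1--3.
Suppose that both crossed extensions of $v$ occur in $\nu$, and follow
their images at the right end. If $v$ ends in 3, the images separate at
once, with both signs reversed. If $v$ ends in 1, both images go on to 2.
The image of $1\to2$ then returns to 1, because every path leaving 2
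begins in this way, while the image of $1\to3$ goes to 3. The separation
is thus delayed by one switch, and the signs are again reversed. The
letter 2 and the left end behave alike. The common part gains one switch
for each end of $v$ other than 3. It also gains one for each switch of $v$
that touches 3, and the number of these has the parity of the number of
ends equal to 3. The total gain is even. Hence the images contain both
crossed extensions of one word, which is impossible in $\mu_f$. This
proves the claim.

We are led to the following algorithm. As long as some $f_m$ is at least
the sum of the other two entries, subtract that sum from it and record the
index $m$. This is the algorithm of Arnoux and Rauzy, and the vectors on
which it never stops form the {\it Rauzy gasket} \cite{ar}. The same
algorithm governs the renormalization of flipped interval exchanges and
triangle tiling billiards by Paris-Romaskevich \cite{opr}, to which the
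preceding step is closely related. Iterating the two situations gives:

{\bf (B)} {\it Every ground state, averaged with its reverse, is the
ensemble $\mu_f$ of Eq.~(\ref{rec}), so that}
\be
\gamma=\max_f\ \frac{g(\mu_f)}{\tau\cdot f}.
\label{B}
\ee
{\it Let $m_1,m_2,\ldots$ be the indices recorded for an ergodic ground
state. Either the algorithm stops after $n\geq0$ steps, and the ground
state is the periodic order $S_{m_1}\cdots S_{m_n}(123)$ or its reverse;
or $f$ lies in the Rauzy gasket, and the ground state is an image under
$S_{m_1}\cdots S_{m_n}$ for every $n$.}

This is a three-letter counterpart of the optimality of Sturmian sequences
in two-letter problems \cite{hajek,bousch}.

We next consider a two-way street with equal flows, crossed by a one-way
street. Let $p_1=p_2$, $p_3=q$ and $\tau_1=\tau_2$, and put
$r=(1-q)/(1+q)$. Averaging any ground state with its reverse and its
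mirror image $1\leftrightarrow2$ gives one with $f_1=f_2$, in which
$[131]=[232]=0$ by Eq.~(\ref{rec}). These two words are thus absent from
all ground states, and every ergodic ground state has $f\propto(1,1,c)$.
The algorithm lowers $c$ in steps of two until $c<2$. If then $c>0$ it
stops, and the order reached is cyclic. If $c=0$, the order reached is
$1323$. The ground state is therefore one of the orders $Z_n$ in which
streams 1 and 2 strictly alternate and stream 3 is inserted after every
$n$ of their phases. Thus $Z_1=1323$, $Z_2=123$, $Z_3=12132123$ and
$Z_4=12123$, up to reversal.

Let $z$ be the ideal queue $x_3$ at the start of a phase 3 of $Z_n$. After
that phase the stream served next holds $1-z/2$, and the other holds
$z/2$. One phase later the two together hold $r+(1-r)z/2$, and each
further phase multiplies this by $r$. So $1-z=r^{n-1}[r+(1-r)z/2]$. The
time between the starts of two phases 3 is $z/(1-q)+z/q$. We obtain:

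{\bf (C)} {\it For two equal streams,}
\begin{gather}
\gamma=\frac1{q(1-q)}\,\max_{n\geq1}\frac{z_n}{2\tau_1+(n-1)\tau_3},
\nonumber\\
z_n=\frac{2(1-r^n)}{2+r^{n-1}-r^n},
\label{sym}
\end{gather}
{\it and the ergodic ground states are the maximizing orders $Z_n$.}

Now $z_n$ is an increasing affine function of $1/[2+(1-r)r^{n-1}]$, which
is strictly concave for $n\geq1$. So it is enough to compare neighbouring
values of $n$. For equal lost times $\tau_0$, $Z_2$ always beats $Z_1$,
and it beats $Z_3$ exactly when
\be
r^3-r^2+3r<2,
\label{cubic}
\ee
that is, when $q$ exceeds about $0.166$. Only in this range, including its
endpoint, is the cyclic order of Ref.~\cite{fnz} optimal. For $q=0.04$,
Eq.~(\ref{sym}) gives $n=5$ and $1/\gamma\simeq0.718\,\tau_0$. The cyclic
order gives $0.806\,\tau_0$, while the square-root value
$\frac12\tau_0[\sum_i\sqrt{p_i(1-p_i)}]^2\simeq0.714\,\tau_0$ (compare
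Refs.~\cite{blw,lan}) cannot be reached by any plan. As $q\to0$ we have
$z_n/z_2\to n/2$, and the saving over the cyclic order tends to one third.

With equal lost times no demand allows a larger saving. In any ensemble
stream $i$ has green for the fraction $p_i$ of the ideal time, and each of
its phases lasts at most $1/(1-p_i)$. Hence
\be
[i]\geq g\,p_i(1-p_i).
\label{visit}
\ee
Summing gives $g\leq1/\sum_ip_i(1-p_i)$. The cyclic order has two thirds
of this value, since its period $3g$ satisfies
$1=Q=\frac32g\sum_ip_i(1-p_i)$.

We now ask which of the ensembles in (B) really occur. Fix $p$, and let
$\Gamma(h)$ be the largest $g$ among ensembles with switch frequencies
$h$. This function is concave on the simplex. For any $f$ with positive
entries there is thus a vector $\tau$ with $\Gamma(h)\leq\tau\cdot h$ for
all $h$, with equality at $f$. Orders on two letters show that
$\tau_m\geq0$. Suppose that $\tau_3=0$. As in Eq.~(\ref{visit}), we have
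$g=[3]\langle z\rangle/\pi_3$, where $\pi_3=p_3(1-p_3)$ and
$\langle z\rangle$ is the mean of $x_3$ at the start of a phase 3. For the
orders $(12)^n13$ and $(21)^n23$, $z\to1$ as $n\to\infty$, whence
$\tau_1,\tau_2\geq1/(2\pi_3)$. It follows that
$\tau\cdot f\geq[3]/\pi_3$. This exceeds $\Gamma(f)$, because $z<1$
whenever a phase 3 has occurred before. The contradiction shows that all
$\tau_m$ are positive. With these lost times the maximizer at $f$ is a
ground state, and so is $\mu_f$. In particular $g(\mu_f)=\Gamma(f)$, so
Eq.~(\ref{B}) maximizes the ratio of a concave and a linear function of
two variables.

Call $f$ {\it proper} if the algorithm never stops and never produces a
zero entry. At each step one entry then exceeds the sum of the others.
Every index recurs infinitely often, since otherwise a fixed positive
amount would be subtracted forever. Conversely, take any sequence in which
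all three indices recur. The inverse steps $f_m\to f_1+f_2+f_3$ map the
simplex projectively onto nested triangles, and a common point of these is
proper, with the given sequence.

Suppose that $\mu_f$ is a ground state with $f$ proper, and mix it with
any other symmetric ground state. The mixture is some $\mu_h$. Each step
of the algorithm for $h$ shortens the $m$-runs of both parts, so its index
is the one prescribed by $f$. The algorithm cannot stop. If it did, the
description of the case $A<0$ would make all frequencies of the shortened
$\mu_f$ at most $1/2$. So all ground states share the sequence of $f$. A
periodic order cannot do this, since its period would decrease infinitely
often. Hence no periodic order is optimal.

It remains to show that this happens with equal lost times, when the
ground states simply maximize $g$. We no longer order the $f_m$, and use
the coordinates $A=f_3-f_1-f_2$ and $B=f_2-f_1$. Their origin
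$f\propto(1,1,2)$ corresponds to $Z_3$. Let
$p\propto(1,\rho,\rho\sigma)$ with $0<\rho,\sigma\leq1$, and put
$u=1/(1+\sigma)$ and $\tilde g=(1-p_1)g$. The coefficients $p_i/(1-p_j)$,
$i\neq j$, and $(1-p_1)/(1-p_j)$ extend continuously to the square
$0\leq\rho,\sigma\leq1$. There the slopes in Eq.~(\ref{maps}) have modulus
at most 1, and at most $1/2$ when $i=3$. So $\tilde g$ is continuous on
the closed square for each periodic order containing stream 3. We examine
three sides of the smaller square $[\delta,1]^2$, with $\delta>0$ small.

On the side $\sigma=1$, streams 2 and 3 are equal and $r\leq1/2$. By
Eq.~(\ref{cubic}) all ground states are cyclic, so $A=-1/3$.

At $\sigma=0$ the order $12123$ has $\tilde g=2(1+\rho)/5=2/(5p_1)$. For a
ground state, Eq.~(\ref{visit}) gives
\[
[1]+[2]\geq\tilde g(12123)\,\{p_1+u(1-p_2)\},
\]
and the right side tends to $4/5$ as $\sigma\to0$, uniformly in $\rho$.
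Since $A=4([1]+[2])-3$, all ground states on the side $\sigma=\delta$ have
$A>1/10$.

At $\rho=0$ a phase 2 or 3 moves its whole queue to stream 1 and
contributes nothing to $\tilde g$. A phase 1 contributes $x_1$ and divides
it between streams 2 and 3 in the proportions $u$ and $1-u$. Therefore
\[
\tilde g(Z_2)=\frac13,\quad\tilde g(Z_3)=\frac{2+u}8,\quad
\tilde g(Z_4)=\frac{1+u}5 .
\]
So $Z_3$ is strictly beaten by $Z_2$ or $Z_4$ unless $u=2/3$. At that
value the four phases 1 of the order $121312123$ contribute $1$, $2/3$,
$5/9$ and $22/27$, so that $\tilde g=82/243>1/3$ and $Z_3$ is beaten
again. By continuity, $Z_3$ is nowhere optimal on the side $\rho=\delta$.
By compactness there is an $\eta\in(0,1/10)$ such that all ground states
on this side have $|A|+|B|>2\eta$.

Now choose a target with $|A^*|<\eta$ and $0<B^*<\eta$. For $\theta>0$ we
maximize $g-\theta|f|^2$ over ensembles. By strict concavity the resulting
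$f$ is unique. It is therefore continuous in $(\rho,\sigma)$, and by
symmetry it has $B=0$ on the fourth side $\rho=1$. Its limit points as
$\theta\to0$ are frequencies of ground states. For small $\theta$ the
function $A-A^*$ is thus positive at $\sigma=\delta$ and negative at
$\sigma=1$, while
\[
|B|-B^*+\frac{1-\rho}{1-\delta}\,|A-A^*|
\]
is positive at $\rho=\delta$ and negative at $\rho=1$. By the
Poincar\'e--Miranda theorem \cite{kulpa}, two continuous functions on a
square with these signs have a common zero. At such a zero $A=A^*$ and
$|B|=B^*$. We let $\theta\to0$ along a subsequence and, if necessary,
exchange streams 1 and 2. This gives a demand $p$ for which the target is
the frequency vector of a ground state.

Finally, consider the proper points whose sequence begins with $3,2$
followed by a long string of 1's. They have $B>0$ and lie as close to
$(1,1,2)/4$ as we please, so they are admissible targets. There are
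uncountably many such sequences, and different sequences require different
$p$. We have shown:

{\bf (D)} {\it For every $p$ and every $f$ with positive entries, $\mu_f$
is a ground state for suitable positive lost times. If $f$ is proper, no
periodic order is then optimal. With equal lost times, there are
uncountably many $p$ for which no periodic order is optimal.}

For such a demand, a periodic plan can stay within a bounded distance of
the least cost only if its number of phases per period diverges as
$Y\to1$. This follows from the remark after (A), since there are finitely
many orders of any given period.

In conclusion, we have freed the three-phase crossroads from a prescribed
cycle, found its least waiting time up to a bounded term, and classified
the orders that achieve it. The relative error in Eq.~(\ref{A}) is of
order $1-Y$. The result is thus sharp near capacity, but it does not
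identify the exact minimizer at a fixed $Y<1$, and it says little in light
traffic, where extending a green can pay \cite{two}. With unequal passing
rates $\beta_i$, all proofs hold for the cost $\sum_iN_i/\beta_i$, with
$Yp_i=\alpha_i/\beta_i$, but they do not cover the unweighted number of
cars. That case, random arrivals and crossroads with four or more phases
are left open.

\end{document}
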